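\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newcommand{\agents}{\mathcal{N}}
\newcommand{\goods}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WEF}{\mathsf{WEF}}
\newcommand{\WWEF}{\mathsf{WWEF}}
\newcommand{\WMEF}{\mathsf{WMEF}}
\newcommand{\WPROP}{\mathsf{WPROP}}
\newcommand{\WSDEF}{\mathsf{WSD}\text{-}\mathsf{EF}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Best of Both Worlds with Entitlements:\\ The Exact Trade-off for Every Entitlement Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

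\begin{document}
\maketitle

\begin{abstract}
Agents with entitlements and additive valuations always admit a lottery that is weighted envy-free ($\WEF$) ex-ante and satisfies $\WEF(1,1)$ and $\WPROP1$ ex-post. For some entitlements, every stronger ex-post notion $\WEF(x,y)$ conflicts with ex-ante $\WEF$. This leaves open for which entitlements the conflict occurs, and how much ex-ante fairness a stronger notion costs.

We answer both questions. For every entitlement vector and every notion $\WEF(x,y)$ with $x+y\ge1$, or any finite disjunction of such notions, we compute in strongly polynomial time a lottery that satisfies the notion ex-post and gives each agent an explicit fraction of ex-ante $\WEF$. Among lotteries that waste no goods, this fraction is optimal for all agents simultaneously. The known theorem is the case $x=y=1$. Whenever the ratios of the entitlements are rational, its ex-post guarantee improves at no ex-ante cost. Over all entitlements and all lotteries, the optimal fraction is $y$ for $\WEF(1,y)$ and $\frac12$ for weak $\WEF1$.

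With envy measured by marginal values, our guarantees extend to multi-demand valuations, and those for $\WEF1$ extend to all monotone submodular valuations.
\end{abstract}

\section{Introduction}

When indivisible goods are divided, envy is often unavoidable. A lottery can remove it in expectation, and a carefully chosen allocation can limit it to the value of one good. \emph{Best of Both Worlds} (BoBW) results achieve the two at once. For additive valuations and equal agents, there is a lottery that is ex-ante envy-free ($\EF$) and ex-post envy-free up to one good ($\EF1$)~\cite{AFSV}.

Suppose now that each agent $i$ has an \emph{entitlement} $w_i>0$, and that bundles are compared per unit of entitlement. Then there are many ways to forgive one good. Under $\WEF(x,y)$~\cite{CSS22}, an envious agent may discount a fraction $x$ of a good in the other bundle and add a fraction $y$ of this good to her own. The standard notion $\WEF1$ is $\WEF(1,0)$, and the weakest one is $\WEF(1,1)$.

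Hoefer, Schmalhofer and Varricchio~\cite{HSV} compute in strongly polynomial time a lottery that is ex-ante weighted envy-free in the sense of stochastic dominance ($\WSDEF$), and ex-post $\WEF(1,1)$ and weighted proportional up to one good ($\WPROP1$). Aziz, Ganguly and Micha~\cite{AGM} obtained a closely related result. It is also shown in~\cite{HSV} that, for every $x+y<2$, there are entitlements for which ex-post $\WEF(x,y)$ excludes ex-ante $\WEF$.

This lower bound chooses the entitlements as a function of $(x,y)$. In an application the entitlements are given, and the designer chooses the fairness notion. She needs to know which notions are available for her entitlements, and what each of them costs ex-ante.

\subsection{Our Contribution}

We treat all notions of the form $\WEF(Z)$, where $Z$ is a finite set of pairs $(x,y)$ with $x+y\ge 1$ and each comparison of two agents may use any pair in $Z$. This includes weak $\WEF1$ ($\WWEF1$). For every entitlement vector we define an explicit number $\alpha_i\in[0,1]$ for each agent $i$. Our main result is a lottery, computable in strongly polynomial time, that is ex-post $\WEF(Z)$ and ex-ante $\alpha_i$-$\WSDEF$ for every agent $i$ (Theorem~\ref{thm:main}). For $Z=\{(1,1)\}$ all factors equal $1$, and we recover the main theorem of~\cite{HSV}, including $\WPROP1$.

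Each of the factors is optimal (Theorem~\ref{thm:upper}). For two agents, or for a single notion $\WEF(x,1-x)$, this holds among all lotteries. In general it holds among \emph{non-wasteful} lotteries, which never give a good to an agent who has no value for it while another agent does. A variant of our lottery is non-wasteful, and we show that the restriction cannot be dropped. Thus one lottery is worst-case optimal for all agents at once, and its only obstructions involve two agents and identical goods.

Table~\ref{tab:results} lists consequences. If $w_i/w_j=p/q$ in lowest terms, then exact ex-ante $\WEF$ allows $i$ to be $\WEF(x,y)$ towards $j$ as soon as $(1-x)p+(1-y)q\le1$. This interpolates between $\EF1$ for equal entitlements and $\WEF(1,1)$ for irrational ratios. If we insist on $\WWEF1$ and $\WPROP1$ for arbitrary entitlements, exactly half of ex-ante $\WEF$ can be retained.

\begin{table}[h]
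\centering
\caption{Optimal ex-ante factors. The middle column is optimal among all lotteries. The last column is necessary and sufficient for non-wasteful lotteries. Here $w_i/w_j=p/q$ in lowest terms, and $\rho>1$.}
\label{tab:results}
\smallskip
\begin{tabular}{lcl}
\toprule
Ex-post notion & Worst-case factor & Factor $1$ if and only if\\
\midrule
$\WEF(1,1)$ \cite{HSV} & $1$ & always\\
$\WEF(1,y)$, $y<1$ & $y$ & $(1-y)q\le1$ for all $i,j$\\
$\WEF(x,y)$, $x<1$ & $0$ & $(1-x)p+(1-y)q\le1$ for all $i,j$\\
$\WWEF1$ & $1/2$ & $p=1$ or $q=1$ for all $i,j$\\
$\WEF1$, $w_{\max}/w_{\min}\le\rho$ & $1/\max\{2,\rho\}$ & all entitlements are equal\\
\bottomrule
\end{tabular}
\end{table}

Finally, we go beyond additivity. Under the usual definition of envy, ex-ante $\WEF$ and ex-post $\WEF(1,1)$ are incompatible already with one unit-demand agent~\cite{HSV}. We use the marginal notions of Montanari et al.~\cite{MSST}, which agree with the usual ones for additive valuations. With them, our guarantees hold for a class that contains all multi-demand valuations. For $\WEF1$ they hold for all monotone submodular valuations.

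\subsection{Related Work}

Eating processes with time-dependent speeds go back to Bogomolnaia and Moulin~\cite{BM}. Hoefer et al.~\cite{HSV} let agents eat at speeds equal to their entitlements and round the outcome with the theorem of Budish et al.~\cite{BCKM}. We round in the same way. Our new ingredient is a rule that tells agents when to wait and when to catch up. It is built from the counting conditions that characterize fair picking sequences~\cite{CSS21,CSS22}. Our upper bounds develop the example with two identical goods in~\cite{HSV}.

The notions $\WEF1$ and $\WWEF1$ are due to Chakraborty et al.~\cite{CISZ}. Neither is compatible with exact ex-ante $\WEF$ in general~\cite{AGM,HSV}. Lotteries that are ex-ante $\WEF$ and ex-post $\WEF(1,1)$ also exist for chores~\cite{WZZ} and for mixtures of goods and chores~\cite{LLTZ}; see~\cite{ABL} for mixtures with equal entitlements. Panchapakesan and Vaish~\cite{PV} reduce BoBW existence to envy-freeability. Approximate ex-ante envy-freeness was studied for equally entitled subadditive agents by Feldman et al.~\cite{FMNP}. We are not aware of an earlier quantitative trade-off between ex-ante and ex-post envy under entitlements.

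\section{Preliminaries}

An instance consists of a set $\agents$ of $n\ge2$ agents, a set $\goods$ of $m$ goods, valuations $v_i:2^\goods\to\mathbb{R}_{\ge0}$, and entitlements $w_i>0$ with $\sum_i w_i=1$. An allocation $(A_1,\dots,A_n)$ is a partition of $\goods$. It is \emph{non-wasteful} if every good that has positive value for some agent goes to such an agent. A lottery has a property \emph{ex-post} if every allocation in its support has it.

Until Section~\ref{sec:general}, valuations are additive. Each agent orders the goods by non-increasing value, with ties broken in a fixed way. A \emph{top segment} of agent $i$ is a non-empty prefix of her order. It is \emph{valued} if $v_i(g)>0$ for all its goods.

\subsection{Weighted Fairness Notions}

Throughout, $Z$ is a finite non-empty set of pairs $(x,y)\in[0,1]^2$ with $x+y\ge1$. For $x+y<1$, even a single $\WEF(x,y)$ allocation need not exist~\cite{CSS22}.

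\begin{definition}[$\WEF(Z)$]
An allocation is $\WEF(Z)$ if for all $i\neq j$ with $A_j\ne\emptyset$ there are $(x,y)\in Z$ and $g\in A_j$ such that
\[
\frac{v_i(A_i)+y\, v_i(g)}{w_i}\ \ge\ \frac{v_i(A_j)-x\, v_i(g)}{w_j}.
\]
\end{definition}

A singleton $Z$ gives $\WEF(x,y)$, and $Z=\{(1,0),(0,1)\}$ gives $\WWEF1$ as defined in~\cite{CISZ}. With the \emph{allowance}
\[
b_{ij}=\max_{(x,y)\in Z}\Big(\frac{y}{w_i}+\frac{x}{w_j}\Big),
\]
the condition reads $v_i(A_j)/w_j-v_i(A_i)/w_i\le b_{ij}\cdot\max_{g\in A_j}v_i(g)$.

An allocation is $\WPROP1$ if every agent $i$ has $A_i=\goods$ or $v_i(A_i\cup\{g\})\ge w_i\,v_i(\goods)$ for some $g\notin A_i$.

For a lottery, let $x_{ig}$ be the probability that $i$ receives $g$, and let $x_i(S)=\sum_{g\in S}x_{ig}$.

\begin{definition}[Ex-ante factors]
Let $\alpha\in[0,1]$. A lottery is \emph{ex-ante $\alpha$-$\WEF$ for agent $i$} if $\E[v_i(A_i)]/w_i\ge\alpha\,\E[v_i(A_j)]/w_j$ for all $j$. It is \emph{ex-ante $\alpha$-$\WSDEF$ for $i$} if
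\begin{equation}\label{eq:sd}
\frac{x_i(G)}{w_i}\ \ge\ \alpha\cdot\frac{x_j(G)}{w_j}
\end{equation}
for all $j$ and all sets $G=\{g: v_i(g)\ge v_i(g^*)\}$ with $g^*\in\goods$.
\end{definition}

For $\alpha=1$ these are the usual exact notions. All three requirements can be verified by counting goods in top segments.

\begin{lemma}\label{lem:layers}
Fix agents $i\neq j$, and let $G$ range over the valued top segments of $i$.
\begin{enumerate}
\item If \eqref{eq:sd} holds for all $G$, then $\E[v_i(A_i)]/w_i\ge\alpha\,\E[v_i(A_j)]/w_j$.
\item If $|A_j\cap G|/w_j-|A_i\cap G|/w_i\le b_{ij}$ for all $G$, then $i$ is $\WEF(Z)$ towards $j$.
\item If $|A_i\cap G|+1\ge w_i|G|$ for all $G$, then $i$ satisfies $\WPROP1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ be the order of $i$. Put $G_r=\{g_1,\dots,g_r\}$ and $c_r=v_i(g_r)-v_i(g_{r+1})\ge0$, where $v_i(g_{m+1})=0$. Then $v_i(S)=\sum_r c_r|S\cap G_r|$, and $G_r$ is valued whenever $c_r>0$. This gives~1.

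For~2, let $g_s$ be the first good of $A_j$. The segments with $r<s$ contribute nothing positive to the weighted envy. Those with $r\ge s$ contribute at most $b_{ij}\sum_{r\ge s}c_r=b_{ij}v_i(g_s)$.

For~3, let $g$ be the first good outside $A_i$. Every valued segment $G$ either contains $g$ or is contained in $A_i$. In both cases $|(A_i\cup\{g\})\cap G|\ge w_i|G|$.
\end{proof}

\subsection{Slots and Precedence}

We call $(i,k)$, for an integer $k\ge1$, the $k$-th \emph{slot} of agent $i$. Think of it as the place for her $k$-th good.

\begin{definition}[Precedence]
We write $(j,\ell)\prec(i,k)$ if
\begin{equation}\label{eq:prec}
\frac{\ell-1+y}{w_j}<\frac{k-x}{w_i}\qquad\text{for all }(x,y)\in Z,
\end{equation}
or equivalently, if $k/w_i-(\ell-1)/w_j>b_{ji}$.
\end{definition}

If all goods are identical and $j\ne i$, this says that $j$ is not $\WEF(Z)$ towards $i$ when $i$ holds $k$ goods and $j$ holds only $\ell-1$. Since $x+y\ge1$, we have $(k-x)/w_i\le(k-1+y)/w_i$. Hence $\prec$ is irreflexive and transitive.

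If $(j,\ell)\prec(i,k)$, then agent $i$ has to stay at $k-1$ goods until $j$ has $\ell$. The worst such situation defines her \emph{factor}
\begin{equation}\label{eq:alpha}
\alpha_i=\inf\left(\{1\}\cup\left\{\frac{(k-1)/w_i}{\ell/w_j}\ :\ j\ne i,\ (j,\ell)\prec(i,k)\right\}\right).
\end{equation}
It depends only on the entitlements and on $Z$.

\subsection{Random Allocations}

We use the bihierarchy theorem of Budish et al.~\cite{BCKM} in the following form, as in~\cite{AFSV,HSV}. One hierarchy consists of the columns, the other of the single entries and the top segments.

\begin{theorem}[\cite{BCKM}]\label{thm:bckm}
Let $X\in[0,1]^{n\times m}$ have column sums at most $1$, and let every agent have an order of the goods. In strongly polynomial time, we can write $X$ as a convex combination of polynomially many $0/1$-matrices $Y$ with the following property. Every entry of $Y$, every column sum, and every sum $y_i(G)$ over a top segment $G$ of an agent $i$ is the floor or the ceiling of the corresponding quantity for $X$.
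\end{theorem}

We call the resulting lottery the \emph{decomposition} of $X$.

\section{Additive Valuations with Entitlements}

We first construct a lottery that attains the factors~\eqref{eq:alpha}. We then show that they cannot be improved, and evaluate them for the standard notions.

\subsection{Ex-ante $\alpha_i$-$\WSDEF$, Ex-post $\WEF(Z)$}

\begin{theorem}\label{thm:main}
For all entitlements, all $Z$ and all additive valuations, we can compute in strongly polynomial time
\begin{enumerate}
\item a lottery that is ex-post $\WEF(Z)$ and ex-ante $\alpha_i$-$\WSDEF$, and hence $\alpha_i$-$\WEF$, for every agent $i$;
\item a non-wasteful lottery that is ex-post $\WEF(Z)$ and ex-ante $\alpha_i$-$\WEF$ for every agent $i$.
\end{enumerate}
Both lotteries are ex-post $\WPROP1$ if $Z$ contains a pair with $y=1$, or if $\alpha_i=1$ for all $i$.
\end{theorem}

Both lotteries come from Algorithm~\ref{alg:ew}. For the first, every good is \emph{acceptable} to every agent. For the second, an agent accepts only goods of positive value. In this case we first set aside the goods that nobody values and give them to an arbitrary agent, which affects no value. In both cases, the acceptable goods of an agent form a prefix of her order, and every good is acceptable to someone.

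Let $f_i$ be the amount that $i$ has eaten so far. Her \emph{level} is $f_i/w_i$, and her current slot is $(i,k_i)$ with $k_i=\floor{f_i}+1$. An agent waits while the current slot of another agent precedes her own. Among the agents who do not wait, those of lowest level eat. We call an iteration of the loop a \emph{phase}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Entitlements, the set $Z$, and each agent's order and acceptable goods}
\KwOut{A fractional allocation $X$}
$X\gets 0$; \ $f_i\gets0$ and $k_i\gets1$ for all $i$\;
\While{some good is not used up}{
 $P\gets$ the agents who accept some remaining good\;
 $U\gets\{i\in P:\text{there is no }j\in P\text{ with }(j,k_j)\prec(i,k_i)\}$\;
 $E\gets$ the agents of lowest level in $U$\;
 Each $i\in E$ eats her first remaining good $g$, raising $x_{ig}$ and $f_i$ at speed $w_i$, until (a) a good is used up, or (b) $f_i=k_i$ for some $i\in E$, or (c) the common level of $E$ reaches the level of an agent in $U\setminus E$\;
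 $k_i\gets k_i+1$ for all $i$ with $f_i=k_i$\;
}
\Return $X$\;
\caption{\textsc{EatingWithWaiting}}\label{alg:ew}
\end{algorithm}

\begin{example}
Let $w=(\frac12,\frac13,\frac16)$ and consider $\WWEF1$. Assign the interval $[(k-1)/w_i,\,k/w_i]$ to the slot $(i,k)$. Then one slot precedes another if its interval both starts and ends strictly earlier. With six goods that everybody accepts, the vector $f$ passes through
\[
(1,\tfrac23,\tfrac13)\to(1,1,\tfrac12)\to(\tfrac32,1,\tfrac12)\to(2,1,\tfrac23)\to(2,\tfrac43,\tfrac23)\to(3,2,1).
\]
First all agents eat. Then agent $1$ waits because $(2,1)\prec(1,2)$, and afterwards she catches up. Meanwhile agent $2$ waits because $(1,2)\prec(2,2)$. These two waits determine the factors $(\alpha_1,\alpha_2,\alpha_3)=(\frac23,\frac34,1)$.
\end{example}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:ew} returns a complete fractional allocation in strongly polynomial time.
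\end{lemma}

\begin{proof}
While a good remains, $P$ is non-empty. So is $U$, because $\prec$ is a strict partial order. Each of the events (a) and (b) occurs at most $m$ times. A phase that ends only by (c) leaves $U$ unchanged and enlarges $E$. Hence there are $O(nm)$ phases, and each needs polynomially many arithmetic operations.

The event that ends a phase is a linear equation in the lengths of this phase and the earlier ones. Its coefficients are $0$, $\pm1$ or sums of entitlements, and the coefficient of the current phase is non-zero. Thus the lengths solve a triangular system, and all numbers have polynomial size.
\end{proof}

The next lemma is the core of the proof. A waiting agent may fall behind everybody else. By transitivity, however, she is always waiting directly for some agent in $U$, and that agent limits the level of all who eat.

\begin{lemma}\label{lem:invariant}
Consider the vector $f$ at the end of a phase in which $i\in P$. For every $j\neq i$:
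\begin{enumerate}
\item $f_i/w_i\ \ge\ \alpha_i\cdot f_j/w_j$;
\item $\ceil{f_j}/w_j-\floor{f_i}/w_i\ \le\ b_{ij}$;
\item if $Z$ contains a pair with $y=1$, or if $\alpha_i=1$, then $f_j/w_j\le(\floor{f_i}+1)/w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
All claims are trivial if $f_j=0$. Otherwise, consider the last phase so far in which $j$ ate. Since $P$ only shrinks, $i\in P$ in that phase. Let $U$ and the numbers $k_h$ be those used in that phase, and let $f'$ be the vector at its end. Put $\lambda=f'_j/w_j=f_j/w_j$. By the stopping rules (b) and (c),
\begin{equation}\label{eq:level}
\lambda\ \le\ \frac{f'_h}{w_h}\ \le\ \frac{k_h}{w_h}\qquad\text{for all }h\in U.
\end{equation}
Moreover, $f_i\ge f_i'$ and $\floor{f_i}\ge k_i-1$.

As $j\in U$, the slot $(i,k_i)$ does not precede $(j,k_j)$. This means $k_j/w_j-(k_i-1)/w_i\le b_{ij}$. Together with $\ceil{f_j}\le k_j$, claim~2 follows.

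If $i\in U$, then \eqref{eq:level} with $h=i$ gives claims 1 and~3. So let $i\notin U$. Among the current slots of agents in $P$ that precede $(i,k_i)$, choose a $\prec$-minimal one, say $(h,k_h)$. By transitivity, $h\in U$. Now \eqref{eq:alpha} and \eqref{eq:level} yield
\[
\frac{f_i}{w_i}\ \ge\ \frac{k_i-1}{w_i}\ \ge\ \alpha_i\cdot\frac{k_h}{w_h}\ \ge\ \alpha_i\lambda ,
\]
which is claim~1. For $\alpha_i=1$ this implies claim~3. If $(x,1)\in Z$, then \eqref{eq:prec} gives $\lambda\le k_h/w_h<(k_i-x)/w_i\le k_i/w_i$, and claim~3 follows again.
\end{proof}

We now transfer these inequalities from the eating process to the lottery.

\begin{lemma}\label{lem:segment}
Let $G$ be a top segment of $i$ that consists of goods she accepts, and let $j\ne i$. The output $X$ and every allocation $(A_1,\dots,A_n)$ in its decomposition satisfy:
\begin{enumerate}
\item $x_i(G)/w_i\ \ge\ \alpha_i\cdot x_j(G)/w_j$;
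\item $|A_j\cap G|/w_j-|A_i\cap G|/w_i\ \le\ b_{ij}$;
\item if $Z$ contains a pair with $y=1$, or if $\alpha_i=1$, then $|A_i\cap G|+1\ge w_i|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the vector at the moment $t$ at which the last good of $G$ is used up. This moment ends a phase with $i\in P$, so Lemma~\ref{lem:invariant} applies. Before $t$, agent $i$ eats only from $G$, and after $t$ nobody does. Hence $x_i(G)=f_i$ and $x_h(G)\le f_h$ for every agent $h$. This proves claim~1, and Theorem~\ref{thm:bckm} gives $|A_i\cap G|\ge\floor{f_i}$.

Next we show $|A_j\cap G|\le\ceil{f_j}$. Agent $j$ receives only goods $g$ with $x_{jg}>0$, so we may assume that $G$ contains such a good. Let $g$ be the last one in the order of $j$, and let $H$ be the top segment of $j$ that ends with $g$. When $j$ began to eat $g$, all other goods of $H$ were used up, and $g$ itself is used up by time $t$. Thus $x_j(H)\le f_j$. Since $A_j\cap G\subseteq A_j\cap H$, Theorem~\ref{thm:bckm} yields $|A_j\cap G|\le\ceil{x_j(H)}\le\ceil{f_j}$. Claim~2 now follows from Lemma~\ref{lem:invariant}.

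Finally, under the hypothesis of claim~3, every agent $h$, including $i$, has $f_h\le w_h(\floor{f_i}+1)/w_i$. Summing over $h$ gives $|G|\le\sum_h f_h\le(|A_i\cap G|+1)/w_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the decomposition of the output of Algorithm~\ref{alg:ew}. The running time follows from Lemma~\ref{lem:time} and Theorem~\ref{thm:bckm}. In both variants, Lemma~\ref{lem:segment} applies to all valued top segments. Therefore Lemma~\ref{lem:layers} gives ex-ante $\alpha_i$-$\WEF$, ex-post $\WEF(Z)$ and, under the stated hypothesis, ex-post $\WPROP1$.

In the first variant, Lemma~\ref{lem:segment} applies to all top segments, which gives $\alpha_i$-$\WSDEF$. In the second, $v_i(g)=0$ implies $x_{ig}=0$ for every good that was not set aside, so the lottery is non-wasteful.
\end{proof}

\subsection{Optimality for Every Entitlement Vector}

\begin{theorem}\label{thm:upper}
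Fix any entitlements, any $Z$, an agent $i$, and $\alpha$ with $\alpha_i<\alpha\le1$. There is an instance with additive $0/1$-valuations in which no non-wasteful lottery is ex-post $\WEF(Z)$ and ex-ante $\alpha$-$\WEF$ for $i$. If $n=2$ or $Z=\{(x,1-x)\}$, this holds for all lotteries.
\end{theorem}

\begin{proof}
By \eqref{eq:alpha}, there are slots $(j,\ell)\prec(i,k)$ with $j\ne i$ and $(k-1)/w_i<\alpha\cdot\ell/w_j$. We construct instances in which $i$ values every good at $1$, and every allocation under consideration has $|A_i|\le k-1$ and $|A_j|\ge\ell$. No lottery over such allocations is ex-ante $\alpha$-$\WEF$ for $i$.

Take $k-1+\ell$ goods, each of value $1$ for $i$ and $j$ and of value $0$ for all other agents. A non-wasteful allocation divides them between $i$ and $j$, and for $n=2$ every allocation does. If $|A_i|\ge k$, then $|A_j|\le\ell-1$. The weighted envy of $j$ is then at least $k/w_i-(\ell-1)/w_j>b_{ji}$, which violates $\WEF(Z)$. So $|A_i|\le k-1$ and $|A_j|\ge\ell$.

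Now let $Z=\{(x,1-x)\}$. Here $\prec$ compares the slots $(h,a)$ by the numbers $(a-x)/w_h$. Let $m_h$ be the number of slots of $h$ for which this number is at most $(\ell-x)/w_j$. Then $m_j=\ell$ and $m_i\le k-1$. Take $\sum_h m_h$ goods, each of value $1$ for everybody. If the bundle sizes differ from $(m_h)_h$, there are agents $h,h'$ with $|A_h|\le m_h-1$ and $|A_{h'}|\ge m_{h'}+1$. Since $(h,m_h)\prec(h',m_{h'}+1)$, agent $h$ is not $\WEF(Z)$ towards $h'$. Hence the bundle sizes are forced.
\end{proof}

In general, non-wastefulness cannot be omitted from Theorem~\ref{thm:upper}. A third agent can help $i$ by absorbing a good that she does not want.

\begin{proposition}\label{prop:waste}
Let $w=(\frac3{11},\frac2{11},\frac6{11})$ and consider $\WWEF1$. Then $\alpha_1\le\frac23$. Nevertheless, every additive instance has an ex-post $\WWEF1$ lottery that is ex-ante $\frac45$-$\WEF$ for agent $1$.
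\end{proposition}

\begin{proof}
The bound on $\alpha_1$ comes from $(2,1)\prec(1,2)$. Let $\pi$ be the picking sequence that repeats
\[
1,3,3,2,1,3,3,1,3,2,3,
\]
where in each turn the agent takes her first remaining good. In every prefix of $\pi$, the numbers of turns satisfy
\begin{equation}\label{eq:turns}
-1\le2t_1-3t_2\le3,\qquad -2\le t_3-2t_1\le0,\qquad -1\le t_3-3t_2\le2.
\end{equation}
Let $\pi'$ be $\pi$ with one extra step after the third turn, in which agent $3$ receives the first remaining good in the order of agent $1$. We choose $\pi$ or $\pi'$ with probability $\frac12$ each.

When a top segment of an agent $h$ is exhausted, she holds at least $t_h$ of its goods. Any other agent $j$ holds at most $t_j$ of them, or $t_3+1$ if $j=3$ and we run $\pi'$. For $\WWEF1$, the bounds in part~2 of Lemma~\ref{lem:layers} thus follow from $|2t_1-3t_2|\le3$, $|t_3-2t_1|\le2$ and $|t_3-3t_2|\le3$. By \eqref{eq:turns}, these hold both for $t_3$ and for $t_3+1$.

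Fix a top segment $G$ of agent $1$. Let agents $1,2,3$ receive $a,b,c$ of its goods under $\pi$ and $a',b',c'$ under $\pi'$. Since agent $1$ picks first, $a,a'\ge1$. Put $s=a+a'$. By Lemma~\ref{lem:layers}, it suffices to show that $c+c'$ and $3(b+b')$ are at most $\frac52s$. From \eqref{eq:turns} we get $c+c'\le2s+1\le\frac52s$, as well as $3b\le2a+1$ and $3b'\le2a'+1$. For $s\ge4$ this gives $3(b+b')\le 2s+2\le\frac52s$, and for $s=3$ it gives $b+b'\le2$.

For $s=2$ we have $b,b'\le1$. If $b=1$, then exactly one good of $G$ remains after the third turn, as agent $1$ gets no second one. The extra step of $\pi'$ removes this good, so $b'=0$. Hence $b+b'\le1$.
\end{proof}

\subsection{Evaluating the Factors}

We first determine when a stronger ex-post notion costs nothing.

\begin{corollary}\label{cor:exact}
All factors $\alpha_i$ equal $1$ if and only if $(1,1)\in Z$ or the following holds for all $i\ne j$: the ratio $w_i/w_j$ is rational, say $p/q$ in lowest terms, and some $(x,y)\in Z$ satisfies
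\[
(1-x)\,p+(1-y)\,q\ \le\ 1 .
\]
In this case there is a lottery that is ex-ante $\WSDEF$ and ex-post $\WEF(Z)+\WPROP1$. Otherwise, in some instance, no non-wasteful lottery is ex-ante $\WEF$ and ex-post $\WEF(Z)$.
\end{corollary}

\begin{proof}
Fix $i\ne j$ and put $\delta=\ell/w_i-(k-1)/w_j$ for $k,\ell\ge1$. Then $(i,\ell)\prec(j,k)$ if and only if
\[
\delta\ <\ s_{ij}:=\min_{(x,y)\in Z}\Big(\frac{1-y}{w_i}+\frac{1-x}{w_j}\Big).
\]
These slots contribute a ratio below $1$ to $\alpha_j$ if and only if also $\delta>0$. So all factors equal $1$ if and only if, for all $i\neq j$, no value of $\delta$ lies in $(0,s_{ij})$.

If $w_i=pc$ and $w_j=qc$ with coprime $p,q$, the least positive value of $\delta$ is $1/(pqc)$. The inequality $s_{ij}\le1/(pqc)$ is the stated condition. If $w_i/w_j$ is irrational, $\delta$ takes arbitrarily small positive values, so we need $s_{ij}=0$, that is, $(1,1)\in Z$. The last two claims follow from Theorems~\ref{thm:main} and~\ref{thm:upper}.
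\end{proof}

For $\WWEF1$, the condition says that of any two entitlements one is an integer multiple of the other. For $\WEF1$ it says that all entitlements are equal.

\paragraph{Remark.} If all factors equal $1$, nobody ever waits, and the first variant of our algorithm is the eating algorithm of~\cite{HSV}. In this case the gain lies in the analysis, and it applies to each pair separately. Indeed, if $w_i/w_j=p/q$, then $pf_j=qf_i$ throughout, so the integer $p\ceil{f_j}-q\floor{f_i}$ is at most $p+q-1$. The proof of Lemma~\ref{lem:segment} then shows that $i$ is ex-post $\WEF(x,y)$ towards $j$ whenever $(1-x)p+(1-y)q\le1$, whatever the other entitlements are.

\medskip
We now take the worst case over all entitlements. Here the upper bound needs no restriction on the lotteries.

\begin{corollary}\label{cor:worst}
For every $n\ge2$, the largest ex-ante factor that can be guaranteed together with ex-post $\WEF(Z)$, over all entitlements and additive valuations, is
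\[
\beta(Z)=
\begin{cases}
\displaystyle\max_{(x,y)\in Z}\ \frac{y}{2-x} & \text{if $Z$ contains a pair with $x=1$,}\\[2mm]
0 & \text{otherwise.}
\end{cases}
\]
In particular, there always is a lottery that is ex-ante $\frac12$-$\WSDEF$ and ex-post $\WWEF1+\WPROP1$, and $\frac12$ is optimal.
\end{corollary}

\begin{proof}
For the lower bound, let $Z$ contain a pair with $x=1$, and let $(j,\ell)\prec(i,k)$. This pair and \eqref{eq:prec} force $k\ge2$. For every $(x,y)\in Z$, \eqref{eq:prec} then gives
\[
\frac{(k-1)/w_i}{\ell/w_j}\ >\ \frac{k-1}{k-x}\cdot\frac{\ell-1+y}{\ell}\ \ge\ \frac{y}{2-x}.
\]
So $\alpha_i\ge\beta(Z)$, and Theorem~\ref{thm:main} applies.

For the upper bound, let $\beta(Z)<\alpha\le1$. If $Z$ contains a pair with $x=1$, choose $w_2/w_1\in(\beta(Z),\alpha)$ and set $k=2$. Otherwise, choose $w_2/w_1>\max_{(x,y)\in Z}y/(1-x)$ and set $k=1$. In both cases $(2,1)\prec(1,k)$ and $(k-1)/w_1<\alpha/w_2$. Give every other agent the entitlement $\varepsilon$, and take $k$ goods of value $1$ for everybody.

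Suppose that a lottery is ex-post $\WEF(Z)$ and ex-ante $\alpha$-$\WEF$ for agent $1$. Then each of the other $n-2$ agents receives at most $\varepsilon k/(\alpha w_1)$ goods in expectation. With probability $1-O(\varepsilon)$, agents $1$ and $2$ therefore share all goods. In that event $|A_1|\le k-1$ and $|A_2|\ge1$, as in the proof of Theorem~\ref{thm:upper}. For small $\varepsilon$, this contradicts $(k-1)/w_1<\alpha/w_2$.
\end{proof}

For $\WEF1$ the worst-case factor is $0$, but it is positive when the entitlements have bounded ratio.

\begin{corollary}\label{cor:wef1}
Let $\rho>1$. Over all instances with $w_{\max}/w_{\min}\le\rho$, the largest ex-ante factor that can be guaranteed together with ex-post $\WEF1$ is $1/\max\{2,\rho\}$.
\end{corollary}

\begin{proof}
Here $(j,\ell)\prec(i,k)$ means $(\ell-1)/w_j<(k-1)/w_i$, so $k\ge2$. The ratio in \eqref{eq:alpha} is at least $w_j/w_i\ge1/\rho$ if $\ell=1$, and it exceeds $(\ell-1)/\ell\ge\frac12$ if $\ell\ge2$.

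Conversely, take two agents. For $w_i=\rho w_j$, the slots $(j,1)\prec(i,2)$ give the ratio $1/\rho$. For $w_j$ slightly larger than $w_i$, the slots $(j,2)\prec(i,2)$ give a ratio arbitrarily close to $\frac12$. Now apply Theorems~\ref{thm:main} and~\ref{thm:upper}.
\end{proof}

\section{Extensions to General Valuations}\label{sec:general}

Write $v(T\mid S)=v(S\cup T)-v(S)$. Following Montanari et al.~\cite{MSST}, we let an agent evaluate another bundle by what it would add to her own. An allocation is $\WMEF(Z)$ if for all $i\ne j$ with $A_j\ne\emptyset$ there are $(x,y)\in Z$ and $g\in A_j$ such that
\begin{equation}\label{eq:wmef}
\frac{v_i(A_i)+y\,v_i(g\mid A_i)}{w_i}\ \ge\ \frac{v_i(A_j\mid A_i)-x\,v_i\big(g\mid (A_i\cup A_j)\setminus\{g\}\big)}{w_j}.
\end{equation}
For $Z=\{(1,0)\}$ we write $\WMEF1$. A lottery is \emph{ex-ante $\alpha$-$\WMEF$ for $i$} if $\E[v_i(A_i)]/w_i\ge\alpha\,\E[v_i(A_j\mid A_i)]/w_j$ for all $j\ne i$.

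For additive valuations these notions are $\WEF(Z)$ and $\alpha$-$\WEF$. The upper bounds of the previous section therefore apply to both classes below.

\subsection{Multi-Demand and Layered Valuations}

We call a valuation \emph{layered} if there is an order of the goods, with top segments $G_1,\dots,G_m$, such that $v(S)=\sum_{r}\varphi_r(|S\cap G_r|)$ for concave non-decreasing functions $\varphi_r$ with $\varphi_r(0)=0$. With $c_r$ as in the proof of Lemma~\ref{lem:layers}, the choice $\varphi_r(a)=c_r a$ gives the additive valuations. The choice $\varphi_r(a)=c_r\min\{a,d\}$ gives the multi-demand valuations, which count only the $d$ best goods of a bundle. We assume that the orders are part of the input.

\begin{theorem}\label{thm:layered}
For all entitlements, all $Z$ and all layered valuations, the first lottery of Theorem~\ref{thm:main}, computed from the agents' orders, is ex-post $\WMEF(Z)$ and ex-ante $\alpha_i$-$\WMEF$ for every $i$. It is ex-post $\WPROP1$ under the same hypothesis as in Theorem~\ref{thm:main}.
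\end{theorem}

\begin{proof}
Fix $i\ne j$. It suffices to prove each inequality for a single term $\varphi(|S\cap G|)$ of $v_i$, provided that the witnesses do not depend on the term. Interpolate $\varphi$ linearly between integers, and put $a=|A_i\cap G|$ and $c=|A_j\cap G|$.

\emph{Ex-ante.} Let $\bar a=x_i(G)$ and $\bar c=x_j(G)$. Since $a\in\{\floor{\bar a},\ceil{\bar a}\}$, we have $\E[\varphi(a)]=\varphi(\bar a)$. If $\bar a>0$, Jensen's inequality and concavity give
\[
\E[\varphi(a+c)-\varphi(a)]\ \le\ \varphi(\bar a+\bar c)-\varphi(\bar a)\ \le\ \bar c\cdot\frac{\varphi(\bar a)}{\bar a}.
\]
The claim follows because $\alpha_i\bar c/w_j\le\bar a/w_i$ by Lemma~\ref{lem:segment}. If $\bar a=0$, the same lemma gives $\alpha_i\bar c=0$, and the claim is trivial.

\emph{Ex-post.} Let $(x,y)\in Z$ attain $b_{ij}$, and let $g$ be the first good of $A_j$ in the order of $i$. If $g\notin G$, then $c=0$ and the term contributes $0$ to the right side of \eqref{eq:wmef}. Otherwise, put $\Delta=\varphi(a+1)-\varphi(a)$. By concavity, the term contributes at least $(a+y)\Delta/w_i$ to the left side and at most $(c-x)\Delta/w_j$ to the right side. By Lemma~\ref{lem:segment}, $(c-x)/w_j\le(a+y)/w_i$.

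For $\WPROP1$, let $g$ be the first good outside $A_i$. If $g\notin G$, then $G\subseteq A_i$. Otherwise, $w_i|G|\le a+1\le|G|$ by Lemma~\ref{lem:segment}, and concavity gives $\varphi(a+1)\ge w_i\,\varphi(|G|)$.
\end{proof}

In particular, multi-demand agents with arbitrary entitlements admit a lottery that is exactly $\WMEF$ ex-ante and $\WMEF(1,1)+\WPROP1$ ex-post.

\subsection{Submodular Valuations}

For general submodular valuations, an agent's order changes with the goods she holds. For $\WEF1$ we can handle this by rounding repeatedly, as in the recursive probabilistic serial rule of~\cite{AFSV}.

\begin{theorem}\label{thm:submodular}
Let $Z=\{(1,0)\}$. For all entitlements and all normalized monotone submodular valuations, there is a lottery that is ex-post $\WMEF1$ and ex-ante $\alpha_i$-$\WMEF$ for every $i$. It can be sampled in polynomial time using value queries. For every entitlement vector, each factor $\alpha_i$ is optimal among all lotteries.
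\end{theorem}

\begin{proof}
Optimality follows from Theorem~\ref{thm:upper}. For the construction, let all goods be acceptable. The relation $\prec$ compares the slots $(h,k)$ by $(k-1)/w_h$. Algorithm~\ref{alg:ew} thus proceeds in \emph{rounds}, one for each of these values in increasing order. In a round, every agent who has a slot with this value eats one unit, unless the goods run out.

We modify the algorithm as follows. At the start of a round, every agent orders the remaining goods by their marginal value with respect to her current bundle. At the end, we draw a matrix from the decomposition of the amounts eaten in this round and hand out goods accordingly. Unassigned goods are restored in full. By Theorem~\ref{thm:bckm}, every good that was used up is assigned, and every agent who ate a unit receives exactly one good, of which she ate a positive amount. There are at most $m$ rounds. Lemma~\ref{lem:invariant} remains valid, since its proof only concerns who eats when.

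Fix $i\ne j$ and $\theta>0$. Let $G^r$ be the set of goods that remain at the start of round $r$ and have marginal value at least $\theta$ for $i$ at that time. By submodularity, $G^{r+1}\subseteq G^r$. Let $N_h(\theta)$ be the number of rounds $r$ in which agent $h$ receives a good of $G^r$. Then
\[
v_i(A_i)=\int_0^\infty N_i(\theta)\,d\theta
\qquad\text{and}\qquad
v_i(A_j\mid A_i)\le\int_0^\infty N_j(\theta)\,d\theta .
\]

\emph{Ex-ante.} Let $\tau$ be the first round whose eating uses up all of $G^\tau$, possibly because this set is empty. Such a round exists, and the draws of the earlier rounds determine whether $\tau$ has been reached. Condition on these draws. Let $f$ be the vector at the moment when $G^\tau$ is used up, or at the start of the round if $G^\tau=\emptyset$.

In every round $r<\tau$ in which $i$ takes part, she eats only from $G^r$ and so receives a good of $G^r$. In round $\tau$ she eats only from $G^\tau$ until it is used up. All later sets $G^r$ are empty. Hence the conditional expectation of $N_i(\theta)$ is $f_i$, and that of $N_j(\theta)$ is at most $f_j$. Lemma~\ref{lem:invariant} gives $\E[N_i(\theta)]/w_i\ge\alpha_i\,\E[N_j(\theta)]/w_j$, and we integrate over $\theta$.

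\emph{Ex-post.} Let $g$ be the first good that $j$ receives. Let $N'(\theta)$ be the number of goods $e\in A_j\setminus\{g\}$ with $v_i(e\mid A_i)\ge\theta$. If $N'(\theta)>0$, let the last such good $e$ be the $k$-th good of $j$, so that $N'(\theta)\le k-1$.

In each round $r$ before $j$ receives $e$, this good lies in $G^r$ and is not used up. So $i$ receives a good of $G^r$ whenever she takes part. She takes part in $\ceil{(k-1)w_i/w_j}$ of these rounds. Thus $N_i(\theta)/w_i\ge N'(\theta)/w_j$. Integrating and using submodularity, we obtain $v_i(A_i)/w_i\ge v_i(A_j\setminus\{g\}\mid A_i)/w_j$. This is \eqref{eq:wmef} for $(x,y)=(1,0)$.
\end{proof}

\section{Conclusions and Future Work}

For additive valuations, we have determined the ex-ante price of every notion $\WEF(Z)$, for each entitlement vector and each agent among non-wasteful lotteries, and in the worst case among all lotteries. A single waiting rule attains all these bounds. The theorem of~\cite{HSV} is the one point of the trade-off at which the price is zero for all entitlements.

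Two questions remain open. First, Proposition~\ref{prop:waste} shows that wasting goods can raise the factor of a single agent. We do not know whether, for some fixed entitlements, it can raise $\min_i\alpha_i$. Second, for general submodular valuations our argument covers only $\WMEF1$. It does not decide whether exact ex-ante $\WMEF$ is compatible with ex-post $\WMEF(1,1)$ for this class. Nor does it address the question of~\cite{HSV} on ex-ante $\EF$ and ex-post $\EF1$ for non-additive valuations under the usual definition of envy.

\end{document}
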